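# The degree threshold for stable irrationality of quadric bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreieder showed that stably irrational $r$-fold quadric bundles over rational $n$-folds exist exactly when $r\le 2^n-2$. For $2^{n-1}-1\le r\le 2^n-2$ he showed that a very general bundle of type $(d_i)$ over $\mathbb P^n$ is stably irrational if all $d_i\ge 2^n+n-1$. Later constructions lower this bound to about $n$. We prove that $d_i>(n+1)/2$ suffices, for all $n\ge3$ and all $1\le r\le 2^n-2$. This is the correct threshold: for $r=2^n-2$, bundles with all $d_i<(n+1)/2$ are rational. For fixed $d\ge3$ we also determine asymptotically the largest $r$ for which a very general hypersurface of bidegree $(d,2)$ in $\mathbb P^n\times\mathbb P^{r+1}$ is stably irrational.

## 1. Introduction

Let $k$ be an uncountable algebraically closed field of characteristic different from $2$, with prime field $k_0$. Throughout, $n\ge2$, $r\ge1$ and $N=r+2$.

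A *type* is a sequence $\mathbf d=(d_1\le\dots\le d_N)$ of non-negative integers of the same parity. A form of type $\mathbf d$ is a quadratic form
$$F=\sum_{i,j=1}^N a_{ij}(x_1,\dots,x_n)\,y_iy_j,\qquad a_{ij}=a_{ji},\quad \deg a_{ij}\le \tfrac12(d_i+d_j).$$
After homogenizing, $F$ defines a hypersurface $X_F\subset\mathbb P\big(\bigoplus_i\mathcal O_{\mathbb P^n}(-\lfloor d_i/2\rfloor)\big)$. If $X_F$ is integral and $F$ is non-degenerate, we call $X_F$ an *$r$-fold quadric bundle of type $\mathbf d$* over $\mathbb P^n$. Type $(d,\dots,d)$ gives the hypersurfaces of bidegree $(d,2)$ in $\mathbb P^n\times\mathbb P^{r+1}$.

*Very general* means that the coefficients of the $a_{ij}$, $i\le j$, are algebraically independent over $k_0$. If $d_1\ge1$, the linear system is very ample, so a very general $X_F$ is smooth. It is flat over $\mathbb P^n$ when $\binom{r+3}{2}>n$, but we do not require flatness.

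Stably rational varieties are retract rational, and proper retract rational varieties have a decomposition of the diagonal [S2, §2]. All our irrationality results exclude such a decomposition.

### Known results

By Lang's theorem [L], $X_F$ is rational if $r>2^n-2$. Schreieder [S1] proved over $\mathbb C$ that smooth stably irrational quadric bundles over rational $n$-folds exist for every $r\le 2^n-2$. The remaining question is which bundles are stably irrational.

* For $2^{n-1}-1\le r\le 2^n-2$, a very general bundle is stably irrational if all $d_i\ge 2^n+n-1$ [S1, Theorem 3].
* The diagonal forms constructed in [S2] have coefficients of degree at most $n+2$. They bring the bound down to about $n$.
* For $n=r=2$, stable rationality of the very general bundle is decided for all but two types in [HPT, S3]. For conic bundles and for hypersurfaces in products, see also [AO, NO, LZ, FL].
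* Hotchkiss [H] proved that very general hypersurfaces of degree at least five are stably irrational in every dimension. He uses quadrics with $r\in\{n,n+1\}$ whose coefficients have degree at most three. Böhning, von Bothmer, Pirutka and Zhang [BBPZ] extended this theorem to quartics.
* Liang and Xu [LX] extended these results to products of projective spaces. In particular, they treat bidegree $(d,2)$ in $\mathbb P^n\times\mathbb P^n$ for $d\ge3$, which is the case $r=n-1$.

The usual way to raise the rank in such constructions is to add terms $cy^2$, where $c$ runs through distinct squarefree monomials. In degree at most $d$ there are only
$$B(n,d)=\sum_{j\le d}\binom nj$$
of these. Reaching rank $2^n$ in this way requires degree about $n$. For $d=n/2+O(1)$ we have $B(n,d)\sim2^{n-1}$, which misses almost all of the range in [S1, Theorem 3]. For $r=2^n-2$, I know of no earlier uniform degree bound below $n$.

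### New results

**Theorem A.** *Let $n\ge3$ and $1\le r\le2^n-2$. Consider $r$-fold quadric bundles of type $\mathbf d$ over $\mathbb P^n$.*

1. *If all $d_i>\frac{n+1}2$, a very general one has no decomposition of the diagonal. In particular, it is neither stably nor retract rational.*
2. *If $r=2^n-2$ and the mean of the $d_i$ is less than $\frac{n+1}{2}$, every one is rational.*
3. *If $r\ge2^{n-1}-1$ and all $d_i\le\frac{n+1}2-\sqrt{n+1}$, every one is rational.*

Part (1) is the main result. Parts (2) and (3) come from the Tsen–Lang dimension count and show how sharp (1) is. For exponentially many values of $r$, the two bounds meet exactly.

**Corollary B.** *Let $n\ge3$ and $\big(1-\frac1{2n+6}\big)2^n\le N\le2^n$. If $n$ is odd, assume also $N\le 2^n-6$. For a very general hypersurface $X\subset\mathbb P^n\times\mathbb P^{N-1}$ of bidegree $(d,2)$,*
$$X\text{ is rational}\iff X\text{ is stably rational}\iff X\text{ has a decomposition of the diagonal}\iff d\le n/2 .$$

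For example, in $\mathbb P^{10}\times\mathbb P^{1023}$ stable irrationality holds exactly for $d\ge6$. The bound of [S1, Theorem 3] is $d\ge1033$.

To state the results for arbitrary degrees, fix the parity of the type. Let
$$w_1\le w_2\le\dots\le w_{2^n}$$
be the cardinalities of those subsets of $\{0,\dots,n\}$ whose cardinality has this parity. Thus
$$\sum_i t^{w_i}=\tfrac12\big((1+t)^{n+1}\pm(1-t)^{n+1}\big),\qquad \sum_iw_i=2^{n-1}(n+1).$$
For $d\ge3$, use the parity of $d$, and let $M(n,d)$ be the largest $j\le2^n$ with
$$w_1+\dots+w_j+2n\le jd .$$
We show in §6 that $M(n,d)$ exists and is at least $B(n,d)$.

**Theorem C.** *Let $d\ge3$.*

1. *Let $3\le N\le M(n,d)$. If $d=3$, assume also $n\le2^N$. Then a very general quadric bundle over $\mathbb P^n$ of any type $(d_1,\dots,d_N)$ with all $d_i\ge d$ has no decomposition of the diagonal.*
2. *If $N>\min\big\{2^n,\binom{n+d}d,\sqrt{8d}\,B(n,d)\big\}$, every quadric bundle of type $(d,\dots,d)$ is rational.*

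So the largest $N$ for which a very general hypersurface of bidegree $(d,2)$ in $\mathbb P^n\times\mathbb P^{N-1}$ is stably irrational is determined up to a factor $\sqrt{8d}$. For fixed $d\geq 3$ and $n\to\infty$, it is $n^d/d!+O(n^{d-1})$.

The main case of Theorem C(1) follows from a statement in which only sums of degrees matter. Note that $\sum d_i$ is the degree of the discriminant.

**Theorem D.** *Let $3\le N\le2^n$. Suppose that the type $\mathbf d$ satisfies*
$$d_1+\dots+d_j\ge w_2+\dots+w_{j+1}\quad(1\le j<N),\qquad d_1+\dots+d_N\ge w_1+\dots+w_N+2n.$$
*Then a very general quadric bundle of type $\mathbf d$ over $\mathbb P^n$ has no decomposition of the diagonal.*

Theorem A also applies to singular hypersurfaces. A very general hypersurface of degree $e$ in $\mathbb P^{n+r+1}$ with multiplicity $e-2$ along an $r$-plane is birational to a very general bundle of type $(e-2,\dots,e-2,e)$ [S1, §3.5]. For $n\ge3$ and $r\le2^n-2$, it is therefore stably irrational if $e>(n+5)/2$. For $r=2^n-2$, it is rational if $e<(n+5)/2$.

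We do not decide the borderline case $d=(n+1)/2$, $2^n-6<N\le2^n$. We prove no irrationality result for bidegree $(2,2)$.

### Method and credit

The new idea is that degree can be moved between the entries of a quadratic form. For example,
$$(x_0y_1-x_1y_2)^2+t\,x_2x_3\,y_1y_2$$
has type $(2,2)$. On the kernel of the first term, the second term is $t\,x_0x_1x_2x_3$ times a square. After a rescaling, the form therefore degenerates to $\langle1,x_0x_1x_2x_3\rangle$, which has type $(0,4)$. Proposition 3.2 turns this into a majorization principle. What matters is then the *mean* degree $(n+1)/2$ of the entries of the Pfister form $\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$, and not their maximal degree.

The other ingredients are adapted from earlier work.

* We use the specialization method of [V, CTP, S1] in the non-proper form of [LS].
* The special fibres are variants of the quadrics in [S2], which were inspired by [HPT]. Related valuative and convex-geometric criteria appear in [H, BBPZ, LX].
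* Hotchkiss [H] used non-diagonal Gram matrices to lower degrees.
* Weighted rescaling of normal coordinates, and the use of products of two quadrics in Proposition 4.2, appear in [BBPZ].

We prove the versions that we need.

## 2. A criterion

Fix $s\ge2$ and put $A=k_0[x_1^{\pm1},\dots,x_s^{\pm1}]$. Monomials have coefficient $1$. Two monomials are *distinct modulo squares* if their exponent vectors differ modulo $2$. For $\omega\in\mathbb Z^s$ and a nonzero Laurent polynomial $f$, let $\operatorname{ord}_\omega f$ be the minimum of $\langle\omega,a\rangle$ over the monomials $x^a$ occurring in $f$.

### 2.1. The special fibre

Let $m\ge1$, and let $c_0,\dots,c_m\in A$ be monomials that are pairwise distinct modulo squares. Let $\mu\in A$ be a monomial and $0\ne h\in A$. Assume
$$\operatorname{ord}_\omega(c_0h^2)<\operatorname{ord}_\omega(c_1\mu^2)\qquad\text{for all }0\ne\omega\in\mathbb Z^s.\tag{$*$}$$
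Choose $\lambda\in k$ transcendental over $k_0$, put $g=\lambda c_0h^2-c_1\mu^2$, and let
$$U=\Big\{g+\sum_{i=1}^mc_iZ_i^2=0\Big\}\subset(\mathbb G_{\mathrm m}^s\times\mathbb A^m)_k .$$

Write $\mathcal K_j(E)=K_j^M(E)/2$ for Milnor K-theory modulo $2$. We use the following standard facts.

* **(K1)** If $E\supset k$, symbols are multilinear and alternating, since $-1$ is a square.
* **(K2)** If $E\supset k$ and the Pfister form $\bigotimes_i\langle1,a_i\rangle$ is isotropic over $E$, then $\{a_1,\dots,a_j\}=0$ [EL, Theorem 3.2]. By Lang's theorem, this applies whenever the $a_i$ are algebraically dependent over $k$.
* **(K3)** Over a complete discretely valued field of residue characteristic different from $2$, a symbol of units vanishes if and only if its reduction vanishes [Mi, §2].
* **(K4)** Let $\overline C$ be a regular proper integral curve over a field $L$. For $\beta\in\mathcal K_{j+1}(L(\overline C))$, one has $\sum_P \mathrm{N}_{L(P)/L}\,\partial_P\beta=0$, where $P$ runs over the closed points [R, Proposition 2.2].

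Let $\alpha=\{x_1,\dots,x_s\}$. Since the $x_i$ are units on $U$, we can evaluate $\alpha$ at any field-valued point of $U$.

**Lemma 2.1.** *Let $E\supset k$ be complete for a discrete valuation $v$ that is trivial on $k$. Let $(x,Z)\in U(E)$ be a point at which $\alpha\ne0$. Then $v(x_i)=0$ and $v(Z_j)\ge0$ for all $i,j$.*

*Proof.* The form $\langle c_0,\dots,c_m\rangle$ is a subform of $\bigotimes_i\langle1,x_i\rangle$. By (K2), it is anisotropic over $E$.

Suppose that $\omega=(v(x_1),\dots,v(x_s))\ne0$. Choose a basis $\xi_1,\dots,\xi_s$ of the group of monomials with $v(\xi_1)>0$ and $v(\xi_i)=0$ for $i\ge2$. By (K1), $\alpha=\{\xi_1,\dots,\xi_s\}$, so $\{\xi_2,\dots,\xi_s\}\ne0$. By (K3) and (K2), the residues of $\xi_2,\dots,\xi_s$ are algebraically independent over $k$.

Grouping terms by powers of $\xi_1$ now gives $v(f(x))=\operatorname{ord}_\omega f$ for every nonzero Laurent polynomial $f$ over $k$. By $(*)$ and Hensel's lemma, $g$ is $c_0$ times a nonzero square in $E$. The equation of $U$ then makes $\langle c_0,\dots,c_m\rangle$ isotropic, a contradiction. Hence $\omega=0$.

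In particular, $v(g)\ge0$. Suppose that $v(Z_j)=\min_iv(Z_i)<0$. Divide the equation of $U$ by $Z_j^2$ and reduce. This shows that $\langle\bar c_1,\dots,\bar c_m\rangle$ is isotropic over the residue field. Then (K2) and (K3) give $\alpha=0$, again a contradiction. ∎

**Proposition 2.2.** *There are a field $L\supset k$ and a smooth point $Q\in U(L)$ with $[Q]\ne0$ in $\mathrm{CH}_0(U_L)$.*

*Proof.* For any field $L\supset k$, define a homomorphism on zero-cycles by
$$\Phi:Z_0(U_L)\to\mathcal K_s(L),\qquad [P]\mapsto \mathrm N_{L(P)/L}\,\alpha(P).$$
We first show that $\Phi$ factors through $\mathrm{CH}_0(U_L)$. Let $C\subset U_L$ be a closed integral curve, with normalization $C'$ and regular proper model $\overline C\supset C'$. Let $f\in L(C)^*$, and apply (K4) to $\beta=\{f\}\cdot\alpha$.

At $P\in C'$ we have $\partial_P\beta=v_P(f)\,\alpha(P)$. At $P\notin C'$, one of the functions $x_i^{\pm1},Z_j$ has a pole. By Lemma 2.1, $\alpha$ then vanishes over the completion at $P$, so $\partial_P\beta=0$. Hence (K4) and the projection formula give $\Phi(\operatorname{div}f)=0$.

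Now let $L=k(x_1,\dots,x_s)(\theta)$, where
$$\theta^2=-g/c_1=\mu^2-\lambda c_0h^2/c_1 .$$
Let $Q$ be the point with the tautological $x$-coordinates and $Z=(\theta,0,\dots,0)$. It is a smooth point because $2c_1\theta\ne0$. It remains to show that $\Phi([Q])=\alpha$ is nonzero in $\mathcal K_s(L)$.

If it vanishes, it already vanishes over $k_1(x)(\theta)$ for some finitely generated subfield $k_1\subset k$ containing $\lambda$. Choose a discrete valuation on $k_1$ that is trivial on $k_0$ and positive on $\lambda$, with residue field $\kappa$. Its Gauss extension to $k_1(x)$ has residue field $\kappa(x)$.

The element $-g/c_1$ reduces to $\mu^2$. By Hensel's lemma, $k_1(x)(\theta)$ embeds in the completion of $k_1(x)$. By (K3), we get $\{x_1,\dots,x_s\}=0$ over $\kappa(x)$. This is false, as successive residues along the $x_i$ show. ∎

### 2.2. The degeneration

Let $\mathbf d$ be a type with $d_1\ge1$, and let $2\le s\le n$. Set $y_1=1$. Write $z_1,\dots,z_m$ for the variables $x_{s+1},\dots,x_n,y_2,\dots,y_N$, so that $m=n-s+N-1$. Put $R=A[z_1,\dots,z_m]$. Let $W(\mathbf d)\subset R$ be the space of forms of type $\mathbf d$ over $k_0$, with $y_1=1$.

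**Definition 2.3.** The type $\mathbf d$ is *admissible* if, for some $s$, there are

* an ideal $I=(z_1-\phi_1,\dots,z_m-\phi_m)$ with $\phi_i\in A$,
* elements $\zeta_1,\dots,\zeta_m\in I$ that form an $A$-basis of $I/I^2$,
* data $c_0,\dots,c_m,\mu,h$ as in §2.1, satisfying $(*)$,
* elements $F_1,\dots,F_m,G_0,G_1\in W(\mathbf d)$,

such that
$$F_i\equiv c_i\zeta_i^2 \mod (\zeta_1,\dots,\zeta_{i-1})I+I^3,\tag{a}$$
$$G_0\equiv c_0h^2,\qquad G_1\equiv c_1\mu^2\mod I.\tag{b}$$

If $d_i\le d_i'$ for all $i$, then $W(\mathbf d)\subset W(\mathbf d')$, even when the parities differ. So admissibility of $\mathbf d$ implies that of $\mathbf d'$.

**Proposition 2.4.** *A very general quadric bundle of admissible type has no decomposition of the diagonal.*

*Proof.* Replace each $\zeta_i$ by its linear part in the variables $z_j-\phi_j$. This changes $\zeta_i$ by an element of $I^2$, so it preserves (a). Now $R=A[\zeta_1,\dots,\zeta_m]$ and $I=(\zeta_1,\dots,\zeta_m)$.

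Give $\zeta_i$ the weight $a_i=3^m+3^{m-i}$. For $j<i$ and any $l$, we have $a_j+a_l>2a_i$. Any sum of three weights also exceeds $2a_i$. By (a), every term of $F_i-c_i\zeta_i^2$ has weight greater than $2a_i$.

Choose $H\in W(\mathbf d)\otimes k$ with coefficients algebraically independent over $k_0(\lambda)$. Put
$$F=\lambda G_0-G_1+\sum_{i=1}^mt^{-2a_i}F_i+tH .$$
This is a form of type $\mathbf d$ over $k((t))$ whose coefficients are algebraically independent over $k_0$. Thus $X=X_F$ is smooth, projective and geometrically integral. Both $X$ and any very general bundle over $k$ are base changes of the generic member of the family over $k_0$. Existence of a decomposition of the diagonal is invariant under extensions of algebraically closed fields. It therefore suffices to show that $X$ has none over $\overline{k((t))}$.

Substitute $\zeta_i=t^{a_i}Z_i$ in $F$. By the weight estimate and (b), the result involves no negative powers of $t$, and modulo $t$ it equals $g+\sum c_iZ_i^2$. It defines a flat affine $k[[t]]$-scheme $\mathcal U\subset\mathbb G_{\mathrm m}^s\times\mathbb A^m$ with special fibre $U$. Its generic fibre is an affine open subset of $X$, whose complement in $X$ is nonempty.

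Suppose that $X$ has a decomposition of the diagonal over $\overline{k((t))}$. Then it has one over a finite extension $k((\tau))$. We may assume that the complement has a $k((\tau))$-point. For every field $E\supset k((\tau))$, the degree map $\mathrm{CH}_0(X_E)\to\mathbb Z$ is then an isomorphism [CTP, Proposition 1.4]. The localization sequence gives $\mathrm{CH}_0(\mathcal U_E)=0$.

Take $L$ and $Q$ from Proposition 2.2. By Hensel's lemma, $Q$ lifts to an $L[[\tau]]$-point of $\mathcal U$. Fulton's specialization homomorphism
$$\mathrm{CH}_0(\mathcal U_{L((\tau))})\to\mathrm{CH}_0(U_L)$$
sends the generic point of this section to $[Q]$. This homomorphism does not require properness; see [F, §20.3] and [LS, §2.3]. Its source is zero, so $[Q]=0$, a contradiction. ∎

**Example 2.5.** Put $\ell=1+x_1+\dots+x_s$ and $p=x_2\cdots x_s$. Then
$$c_0=1,\qquad c_1=x_1,\qquad h=\ell\,(1+p),\qquad\mu=p$$
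satisfy $(*)$.

Indeed, let $\beta=\min(0,\omega_1,\dots,\omega_s)$ and $\gamma=\omega_2+\dots+\omega_s$. The two sides of $(*)$ are $2\beta+2\min(0,\gamma)$ and $\omega_1+2\gamma$. We have $2\beta\le\beta\le\omega_1$ and $\min(0,\gamma)\le\gamma$. Equality throughout forces $\beta=\omega_1=0$ and $\gamma\le0$, hence $\omega=0$.

## 3. Moving degree between the entries

In this section $s=n$. Let $\mathbf d$ and $\mathbf b$ be types of the same length and parity. Write $\mathbf d\succeq\mathbf b$ if $d_1+\dots+d_j\ge b_1+\dots+b_j$ for all $j$. Recall that types are non-decreasing.

**Lemma 3.1.** *If $\mathbf d\succeq\mathbf b$, there is a type $\mathbf e\succeq\mathbf b$ with $e_i\le d_i$ for all $i$ and $\sum e_i=\sum b_i$.*

*Proof.* Among the types $\mathbf e\succeq\mathbf b$ with $e_i\le d_i$, choose one with minimal sum. Suppose that $\sum e_i>\sum b_i$. Let $j\ge0$ be the largest index at which the partial sums of $\mathbf e$ and $\mathbf b$ agree.

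All later partial sums differ by at least $2$. In particular, $e_{j+1}-2\ge b_{j+1}\ge0$. If $j\ge1$, then also $e_j\le b_j\le b_{j+1}$. So replacing $e_{j+1}$ by $e_{j+1}-2$ gives a type that is still $\succeq\mathbf b$. This contradicts minimality. ∎

Say that a type $\mathbf d$ of length $l$ *realizes* a sequence of monomials $(c_1,\dots,c_l)$ if there are an $A$-basis $\zeta_1,\dots,\zeta_l$ of $Ay_1\oplus\dots\oplus Ay_l$ and forms $F_1,\dots,F_l$ of type $\mathbf d$ over $k_0$ with
$$F_i\equiv c_i\zeta_i^2\mod(\zeta_1,\dots,\zeta_{i-1})\quad\text{in }A[y_1,\dots,y_l].$$
By homogeneity, this implies
$$F_i-c_i\zeta_i^2\in(\zeta_1,\dots,\zeta_{i-1})(\zeta_1,\dots,\zeta_l).\tag{1}$$

We will use the following rule, which is immediate from the definition of type.

**Substitution rule.** Let $F$ be a form of type $\mathbf e$. Let $Y_i=\sum_jp_{ij}y_j$, where each nonzero $p_{ij}$ is a polynomial of degree at most $(d_j-e_i)/2$. Then $F(Y_1,Y_2,\dots)$ has type $\mathbf d$.

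**Proposition 3.2.** *Let $\mathbf d\succeq\mathbf b$ have length $l$. Let $c_1,\dots,c_l\in k_0[x_1,\dots,x_n]$ be monomials with $\deg c_i\le b_i$. Then $\mathbf d$ realizes $(c_1,\dots,c_l)$.*

*Proof.* We use induction on $l$. For $l=1$, take $\zeta_1=y_1$ and $F_1=c_1y_1^2$.

Let $l\ge2$. Apply Lemma 3.1 to the first $l-1$ entries of $\mathbf d$ and $\mathbf b$, obtaining $\mathbf e=(e_1,\dots,e_{l-1})$. By induction, $\mathbf e$ realizes $(c_1,\dots,c_{l-1})$, say by $\zeta_i'$ and $F_i'$.

Consider the non-negative integers
$$\tfrac12(d_i-e_i),\quad\tfrac12(d_{i+1}-e_i)\quad(1\le i<l),\qquad\tfrac12(d_1+d_l).$$
Their sum is
$$\sum_{i\le l}d_i-\sum_{i<l}e_i=\sum_{i\le l}d_i-\sum_{i<l}b_i\ \ge\ b_l .$$
We can therefore factor $c_l=c'\prod_{i<l}u_iv_i$ into monomials with non-negative exponents, such that
$$\deg u_i\le\tfrac12(d_i-e_i),\qquad\deg v_i\le\tfrac12(d_{i+1}-e_i),\qquad\deg c'\le\tfrac12(d_1+d_l).$$

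For $i<l$, put
$$Y_i=u_iy_i-v_iy_{i+1},\qquad\zeta_i=\zeta_i'(Y),\qquad F_i=F_i'(Y).$$
Finally, put
$$\zeta_l=y_1\Big/\prod_{i<l}v_i,\qquad F_l=c'y_1y_l .$$

All $F_i$ have type $\mathbf d$, by the substitution rule and the bound on $\deg c'$. Since the $v_i$ are units of $A$, the linear forms $Y_1,\dots,Y_{l-1},y_1$ are an $A$-basis. Hence so are $\zeta_1,\dots,\zeta_l$.

The required congruences for $i<l$ follow by substitution. Modulo $(\zeta_1,\dots,\zeta_{l-1})=(Y_1,\dots,Y_{l-1})$, we have $y_l\equiv\zeta_l\prod u_i$. Therefore
$$F_l\equiv c'\prod_{i<l} u_iv_i\cdot\zeta_l^2=c_l\zeta_l^2 .\qquad∎$$

The next proposition, together with Proposition 2.4, proves Theorem D.

**Proposition 3.3.** *A type satisfying the hypotheses of Theorem D is admissible.*

*Proof.* Here $m=N-1$ and $d_1\ge w_2\ge1$.

Order the subsets $S_i\subset\{0,\dots,n\}$ of the given parity so that $|S_i|=w_i$. Begin with $\{0\},\{1\}$ in the odd case, and with $\emptyset,\{0,1\}$ in the even case. Put $c_{i-1}=\prod_{a\in S_i\setminus\{0\}}x_a$. These are distinct squarefree monomials, with $c_0=1$, $c_1=x_1$ and $\deg c_i\le w_{i+1}$.

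By hypothesis, $(d_1,\dots,d_{N-1})\succeq(w_2,\dots,w_N)$. Let $\mathbf e$ be given by Lemma 3.1. By Proposition 3.2, $\mathbf e$ realizes $(c_1,\dots,c_{N-1})$, say by $\zeta_i'$ and $F_i'$.

Since $w_1\in\{0,1\}$ has the parity of $d_N$, we have
$$\sum_{i<N}\frac{d_i-e_i}2+\Big\lfloor\frac{d_N}2\Big\rfloor=\frac12\sum_{i\le N}(d_i-w_i)\ge n .$$
Moreover $d_N\ge2$, because otherwise $d_i=1\le w_i$ for all $i$. So we can factor
$$p=x_2\cdots x_n=\nu\,u_1\cdots u_{N-1}$$
into monomials with non-negative exponents, where $\deg u_i\le(d_i-e_i)/2$ and $\deg\nu\le\lfloor d_N/2\rfloor-1$.

Let $j$ be the least index with $d_j\ge2$. For $i<j$ we have $d_i=1$, so $u_i=1$. With $\ell=1+x_1+\dots+x_n$, put
$$Y_i=u_iy_i-y_{i+1},\qquad\zeta_i=\zeta'_i(Y),\qquad F_i=F_i'(Y)\qquad(1\le i<N),$$
$$G_0=\ell^2(y_j+\nu y_N)^2,\qquad G_1=x_1\nu^2y_N^2 .$$
The forms $F_i$, $G_0$ and $G_1$ have type $\mathbf d$.

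Now set $y_1=1$, and let
$$I=(Y_1,\dots,Y_{N-1})=(y_i-u_1\cdots u_{i-1}:2\le i\le N).$$
The $N-1$ elements $\zeta_i$ generate $I$, so they form a basis of $I/I^2$. Condition (a) follows from (1).

Modulo $I$ we have $y_j\equiv1$ and $\nu y_N\equiv p$. Hence $G_0\equiv\ell^2(1+p)^2$ and $G_1\equiv x_1p^2$. This is condition (b) for the data of Example 2.5. ∎

## 4. Fibres of small dimension

For constant types, Proposition 3.3 will cover the range $N\ge n$. For $N<n$ we use a symbol of length $s<n$. Note that $W(d,\dots,d)$ consists of all polynomials of degree at most $d$ in $x_1,\dots,x_n$ and degree at most $2$ in $y_2,\dots,y_N$.

**Proposition 4.1.** *If $3\le N<n\le2^N$, the type $(3,\dots,3)$ is admissible.*

*Proof.* Take $s=N$, so that $m=n-1$. List the squarefree monomials in $x_1,\dots,x_N$ as $c_0,c_1,\dots,c_{2^N-1}$ in order of non-decreasing degree, with $c_0=1$ and $c_i=x_i$ for $1\le i\le N$. Let $I$ be generated by
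$$y_j-x_2\cdots x_j\quad(2\le j\le N),\qquad x_j-c_j\quad(N<j<n),\qquad x_n .$$
Then $x_i\equiv c_i$ modulo $I$ for all $1\le i<n$.

For $N<j<n$, the monomial $c_j$ has degree at least two. So $c_j=x_ac_b$ for some $2\le a\le N$ and $1\le b<j$, depending on $j$. Recalling that $y_1=1$, define
$$\zeta_{j-1}=\begin{cases}x_jy_{j-1}-y_j&2\le j\le N,\\ x_jy_{a-1}-x_by_a&N<j<n,\\ x_n&j=n.\end{cases}$$
These elements lie in $I$. In $I/I^2$, they are obtained from the listed generators by a triangular matrix whose diagonal entries are monomials up to sign. So they form a basis.

With $\ell=1+x_1+\dots+x_N$, put
$$F_i=x_i\zeta_i^2\quad(1\le i<n),\qquad G_0=\ell^2(1+y_N)^2,\qquad G_1=x_1y_N^2 .$$
These lie in $W(3,\dots,3)$. They satisfy (a), and they satisfy (b) for the data of Example 2.5. ∎

**Proposition 4.2.** *If $N\ge3$ and $n>2^N$, the type $(4,\dots,4)$ is admissible.*

*Proof.* Take $s=\lfloor n/3\rfloor+1$. Then $3s-3\le n\le3s-1$. Since $n\ge2^N+1\ge3N$, we also have $s\ge N+1\ge4$.

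*Coordinates.* Rename $x_{s+1},\dots,x_{3s-3}$ as $P_1,\dots,P_{2s-3}$. Put $D_i=x_i$ for $i\le s$, and $D_{s+j}=P_{2j-1}$ for $1\le j\le s-1$. Define
$$\zeta_i=P_i-D_iD_{i+1}\qquad(1\le i\le2s-3).$$
Let $\zeta_{2s-2},\dots,\zeta_m$ be the remaining variables, namely the $x_j$ with $j>3s-3$ and $y_2,\dots,y_N$. There are at most $N+1\le s$ of these.

If $P_l$ occurs in $D_iD_{i+1}$, then $l\le2(i+1-s)-1<i$. So the change of variables is triangular and $R=A[\zeta_1,\dots,\zeta_m]$. The ideal $I=(\zeta_1,\dots,\zeta_m)$ therefore has the required form.

*Monomials.* Modulo $I$ we have $D_i\equiv\delta_i$, where $\delta_i=x_i$ for $i\le s$ and $\delta_{s+j}=\delta_{2j-1}\delta_{2j}$. By induction on $j$, the monomials $\delta_{2j+1},\dots,\delta_{s+j}$ are the products over the blocks of a partition of $\{x_1,\dots,x_s\}$, and each step merges two blocks. It follows that:

* $\delta_1,\dots,\delta_{2s-1}$ are distinct nonconstant squarefree monomials;
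* $\delta_{2s-1}=x_1\cdots x_s$;
* at most $s/2$ of the $\delta_i$ have degree two.

Put $c_0=\delta_{2s-1}$, $c_1=1$, and $c_i=\delta_{i-1}$ for $2\le i\le2s-3$. For $c_{2s-2},\dots,c_m$, choose distinct products $x_ax_b$, with $a<b\le s$, that are not among the $\delta_i$. This is possible because $\binom s2-s/2\ge s$.

*Forms.* Put $F_i=c_i\zeta_i^2$ for $i=1$ and for $i\ge2s-2$. For $2\le i\le2s-3$, put
$$F_i=\zeta_i\,(P_iD_{i-1}-P_{i-1}D_{i+1})=D_{i-1}\zeta_i^2-D_{i+1}\zeta_{i-1}\zeta_i .$$
The first expression shows that $F_i$ has degree at most four. The second shows that it satisfies (a). Finally, put
$$G_0=D_{2s-1}(1+x_1+\dots+x_s+D_{2s-1})^2,\qquad G_1=D_{2s-1}^2 .$$
All these polynomials lie in $W(4,\dots,4)$. Condition (b) holds with $h=1+x_1+\dots+x_s+c_0$ and $\mu=c_0$.

With $\gamma=\sum\omega_i$, condition $(*)$ reads
$$2\min(0,\omega_1,\dots,\omega_s,\gamma)<\gamma .$$
If $\gamma\ne0$, this follows from $2\min(0,\gamma)<\gamma$. If $\gamma=0$ and $\omega\ne0$, it holds because some $\omega_i$ is negative. ∎

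## 5. Rational sections

A quadric bundle $X_F$ is rational if $F$ is isotropic over $k(x_1,\dots,x_n)$. The following is the Tsen–Lang argument with the degrees recorded.

**Proposition 5.1.** *Let $F$ be a form of type $(d_1,\dots,d_N)$ that is anisotropic over $k(x_1,\dots,x_n)$. Then*
$$\sum_{i=1}^Nt^{d_i}\le\sum_{i=1}^{2^n}t^{w_i}\qquad(0<t\le1).\tag{2}$$
*In particular, $N\le2^n$. Moreover:*

1. *If $N=2^n$, then $\sum d_i\ge2^{n-1}(n+1)$.*
2. *If all $d_i\le\frac{n+1}2-\sqrt{n+1}$, then $N<2^{n-1}$.*
3. *If all $d_i\le n/2$, then $N<\big(1-\frac1{2n+6}\big)2^n$.*
4. *If all $d_i=d\ge1$, then $N\le\binom{n+d}d$ and $N\le\sqrt{8d}\,B(n,d)$.*

*Proof.* Let $\eta(e)$ be the dimension of the space of polynomials of degree at most $e$ in $x_1,\dots,x_n$. It is zero for $e<0$.

Let $D\ge0$ have the parity of the type. Take each $y_i$ to be a polynomial of degree at most $(D-d_i)/2$ with unknown coefficients. Then $F(y)=0$ is a system of $\eta(D)$ homogeneous equations in these coefficients. It has no nonzero solution over $k$, so
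$$\sum_i\eta\big((D-d_i)/2\big)\le\eta(D).\tag{3}$$
For $0<t<1$, multiply by $t^D$ and sum over all such $D$. This gives
$$\frac{\sum_it^{d_i}}{(1-t^2)^{n+1}}\le\frac12\left(\frac1{(1-t)^{n+1}}+\frac{(-1)^{d_1}}{(1+t)^{n+1}}\right).$$
This is (2) for $t<1$, and the case $t=1$ follows by continuity. If all $d_i\le d$ for a real number $d$, we deduce
$$N\le\tfrac12t^{-d}\big((1+t)^{n+1}+(1-t)^{n+1}\big)\le t^{-d}(1+t)^{n+1}.\tag{4}$$
Put $q=n+1$.

*Part 1.* If $N=2^n$, the two sides of (2) agree at $t=1$. Comparing derivatives there gives $\sum d_i\ge\sum w_i=2^{n-1}(n+1)$.

*Part 2.* In (4), take $d=q/2-\sqrt q$ and $t=\exp(-4/\sqrt q)$. Using $\cosh u\le\exp(u^2/2)$, we get
$$N\le\big(2\cosh(2/\sqrt q)\big)^q\exp(-4)\le2^{q}\exp(-2)<2^{n-1}.$$

*Part 3.* In the first inequality of (4), take $d=n/2$ and $t=n/(n+2)$. This gives
$$N\le2^n\,\frac q{q+1}\cdot\frac{1+q^{-q}}{(1-q^{-2})^{n/2}} .$$
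By Bernoulli's inequality and $q\ge3$,
$$(1-q^{-2})^{n/2}\ge1-\frac1{2q}+\frac1{2q^2}>\Big(1-\frac1{2q}\Big)(1+q^{-q}).$$
Hence
$$\frac N{2^n}<\frac{2q^2}{(q+1)(2q-1)}=1-\frac n{(n+2)(2n+1)}\le1-\frac1{2n+6}.$$

*Part 4.* The first bound is (3) with $D=d$. For the second, suppose first that $d>q/2$. Then $B(n,d)\ge2^{n-1}$, so the bound follows from $N\le2^n$. If $d\le q/2$, take $t=d/(q-d)$ in (4). The standard estimate for binomial coefficients [MS, Chapter 10, Lemma 7] gives
$$N\le\frac{q^q}{d^d(q-d)^{q-d}}\le\sqrt{8d(1-d/q)}\,\binom qd .$$
Finally, $\binom qd=\binom nd+\binom n{d-1}\le B(n,d)$. ∎

## 6. Proofs of Theorems A and C and Corollary B

For $d\ge3$, put $\sigma(j)=\sum_{i\le j}(d-w_i)$. This is a concave function of $j$, and $M(n,d)$ is the largest $j\le2^n$ with $\sigma(j)\ge2n$.

For $i\le n$ we have $w_i=1$ if $d$ is odd, and $w_i\le2$ if $d$ is even. In both cases $d-w_i\ge2$, so $\sigma(n)\ge2n$. Thus $M(n,d)$ exists, and concavity gives
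$$\sigma(j)\ge2n\qquad\text{for }n\le j\le M(n,d).\tag{5}$$
Exactly $B(n,d)$ of the $w_i$ are at most $d$. So $\sigma$ attains its maximum at $B(n,d)$, and $M(n,d)\ge B(n,d)$.

**Proof of Theorem C.** Part (2) follows from Proposition 5.1. For part (1), it suffices by Proposition 2.4 and the remark preceding it to show that $(d,\dots,d)$ is admissible.

Suppose that $N<n$. If $n\le2^N$, use Proposition 4.1. Otherwise $d\ge4$ by hypothesis, and we use Proposition 4.2.

Suppose that $N\ge n$. We check the hypotheses of Theorem D, so that Proposition 3.3 applies. The condition on the total degree is (5). The remaining conditions are
$$w_2+\dots+w_{j+1}\le jd\qquad(1\le j<N).$$
They are clear if $d\ge n+1$. If $d\le n$, then
$$\sum_{i=2}^N(d-w_i)=\sigma(N)-(d-w_1)\ge2n-d\ge0 .$$
So the mean of $w_2,\dots,w_N$ is at most $d$. Since the sequence is non-decreasing, the same holds for each of its initial segments. ∎

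**Proof of Theorem A.** Parts (2) and (3) follow from parts 1 and 2 of Proposition 5.1.

For part (1), let $d=\lfloor(n+3)/2\rfloor\ge3$ be the least integer greater than $(n+1)/2$. Then
$$\sigma(2^n)=2^{n-1}(2d-n-1).$$
For $n\ge4$, this is at least $2^{n-1}\ge2n$. For $n=3$, it equals $8\ge6$. Hence $M(n,d)=2^n$. If $d=3$, then $n\le4\le2^N$. So Theorem C(1) applies for all $3\le N\le2^n$. ∎

**Proof of Corollary B.** If $d\le n/2$, then $X$ is rational by part 3 of Proposition 5.1. If $d>(n+1)/2$, then $X$ has no decomposition of the diagonal by Theorem A.

There remains the case $n=2d-1$ with $N\le2^n-6$. The range of $N$ in the statement is empty for $n=3,5$, so $d\ge4$. Now $\sigma(2^n)=0$. Hence $\sigma(2^n-6)$ is the sum of $w_i-d$ over the six largest $w_i$.

If $d$ is odd, these six values all equal $2d-1$, and the sum is $6d-6$. If $d$ is even, one equals $2d$ and five equal $2d-2$, and the sum is $6d-10$. In both cases the sum is at least $4d-2=2n$.

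Thus $M(n,d)\ge2^n-6$. By Theorem C(1), $X$ has no decomposition of the diagonal. ∎

## References

* [AO] H. Ahmadinezhad, T. Okada, *Stable rationality of higher dimensional conic bundles*, Épijournal Géom. Algébrique 2 (2018).
* [BBPZ] C. Böhning, H.-C. Graf von Bothmer, A. Pirutka, Z. Zhang, *Stable irrationality of quartic hypersurfaces*, arXiv:2611.15702.
* [CTP] J.-L. Colliot-Thélène, A. Pirutka, *Hypersurfaces quartiques de dimension 3: non-rationalité stable*, Ann. Sci. Éc. Norm. Supér. 49 (2016).
* [EL] R. Elman, T. Y. Lam, *Pfister forms and K-theory of fields*, J. Algebra 23 (1972).
* [FL] Fiammengo, Lüders, *On the diagonal of low bidegree hypersurfaces*, arXiv:2601.15409.
* [F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
* [HPT] B. Hassett, A. Pirutka, Yu. Tschinkel, *Stable rationality of quadric surface bundles over surfaces*, Acta Math. 220 (2018).
* [H] J. Hotchkiss, *The rationality problem for hypersurfaces of degree at least five*, arXiv:2610.10509.
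* [L] S. Lang, *On quasi algebraic closure*, Ann. of Math. 55 (1952).
* [LS] J. Lange, S. Schreieder, *On the rationality problem for low degree hypersurfaces*, Forum Math. Pi 13 (2025), e25.
* [LZ] J. Lange, G. Zhang, *Torsion order and irrationality of complete intersections*, preprint.
* [LX] J. Liang, S. Xu, *Decompositions of the diagonal of complete intersections in products of projective spaces*, arXiv:2611.18966.
* [MS] F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.
* [Mi] J. Milnor, *Algebraic K-theory and quadratic forms*, Invent. Math. 9 (1970).
* [NO] J. Nicaise, J. C. Ottem, *Tropical degenerations and stable rationality*, Duke Math. J. 171 (2022).
* [R] M. Rost, *Chow groups with coefficients*, Doc. Math. 1 (1996).
* [S1] S. Schreieder, *On the rationality problem for quadric bundles*, Duke Math. J. 168 (2019); arXiv:1706.01356.
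* [S2] S. Schreieder, *Stably irrational hypersurfaces of small slopes*, J. Amer. Math. Soc. 32 (2019).
* [S3] S. Schreieder, *Quadric surface bundles over surfaces and stable rationality*, Algebra Number Theory 12 (2018).
* [V] C. Voisin, *Unirational threefolds with no universal codimension 2 cycle*, Invent. Math. 201 (2015).
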